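# The Reliability Function of the Quadratic Gaussian Wyner–Ziv Problem Near the Rate-Distortion Function

Claude

*Autonomous unpublished manuscript*

**Abstract**—We determine the optimal excess-distortion exponent of the quadratic Gaussian Wyner–Ziv problem on an interval of rates above the rate-distortion function. The result holds under an explicit condition on the distortion level, which is satisfied for every correlation coefficient when the Wyner–Ziv rate is at least half a bit. For all distortion levels, we find the leading term of the exponent at the rate-distortion function. It is strictly smaller than when the encoder also observes the side information, by a factor that can approach three. This proves the exponent loss for which Kelly and Wagner gave evidence. The direct part covers and bins each Gaussian type class. The converse is a change of measure in which both the source and the side information are perturbed. The second perturbation must point along a quantization codeword, which an arbitrary code need not have. We construct a substitute by repeatedly running the decoder on simulated side information, and we show that this procedure is a contraction.

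**Index Terms**—Wyner–Ziv problem, Reliability function, Excess-distortion exponent, Gaussian memoryless source, Gaussian types, Strong converse

## I. Introduction

In the Wyner–Ziv problem [1], an encoder describes a source sequence to a decoder that also observes a correlated sequence. For jointly Gaussian sequences and quadratic distortion, the minimum rate is the same as if the encoder knew the side information [2]. Above this rate, the excess-distortion probability can be made to vanish exponentially in the blocklength. The best exponent is called the reliability function.

Kelly and Wagner [3] bounded this function from both sides. Their bounds do not meet in the Gaussian case, and they presented evidence that the encoder's ignorance of the side information costs something in the exponent. To our knowledge, the reliability function has not been determined at any rate above the Wyner–Ziv rate for a nondegenerate Gaussian pair.

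The difficulty lies in the converse. A code based on quantization and binning fails most easily when the noise in the side information is correlated with the chosen codeword. A change of measure to another memoryless pair cannot create such a correlation. A tight converse therefore needs a change of measure that depends on the code, and it must work for codes that have no codewords.

### A. Main Contributions

We obtain two results.

First, we characterize the reliability function exactly on an interval of rates (Theorem 2). The hypothesis holds whenever the Wyner–Ziv rate is at least half a bit. It also holds at any fixed positive Wyner–Ziv rate if the correlation is weak enough.

Second, with no restriction on the distortion level, we show that the reliability function behaves as $(R-R_{\rm WZ})^2/(2\mathrm V)$ near the Wyner–Ziv rate $R_{\rm WZ}$ (Theorem 3). The constant $\mathrm V$ is explicit and exceeds $1/2$, the value attained with an informed encoder.

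Our direct part uses Gaussian types, as do Zhou, Tan and Motani [4] for successive refinement. They cover each type class at its own rate, using power shells as types for a Gaussian source. For discrete sources they match this with a strong converse for each type, proved by the perturbation approach of Gu and Effros [5]. Our converse is a change of measure indexed by the type of the source together with the conditional type of the side information given a codeword. The new step is the construction, from an arbitrary code, of a vector that can serve as this codeword.

### B. Related Work

Without side information, the exponent is due to Marton [6] for discrete sources and to Ihara and Kubo [7] for Gaussian sources. Our coding scheme is of the kind analyzed in [3], and we claim no novelty for it. Kochman and Wornell [8] obtained an achievable exponent with lattices, which incurs no loss near the rate-distortion function in the high-resolution limit. Watanabe [9] found the strong converse exponent for discrete sources, which concerns rates below the rate-distortion function.

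At a fixed excess-distortion probability, Le, Tan and Motani [10] asked whether the Gaussian Wyner–Ziv dispersion is $1/2$. Second-order achievability bounds appear in [11], [12]. Zhou [13] obtained exact second-order asymptotics for discrete sources. Cao [14] obtained tight second-order rates for Gaussian problems with decoder side information, including a Heegard–Berger problem. Results at fixed probability do not determine the exponent at any fixed rate, and we do not use them.

Several of our tools have familiar origins. Lemma 4 is an information-spectrum bound in the style of [15], with an artificial observation as in Ozarow's converse [16]. Lemma 9 is a finite-dimensional Cameron–Martin–Girsanov formula. The convex hull step in Appendix E resembles the core-set argument for enclosing balls [17].

### C. Organization of the Paper

Section II formulates the problem, and Section III states the results. Sections IV and V contain the direct and converse parts. Section VI lists what remains open. The supporting lemmas are proved in the appendices.

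## II. Problem Formulation and Existing Results

### A. Notation

Logarithms are natural. We omit the blocklength from vectors. For $x,y\in\mathbb R^n$ we use the normalized inner product $\langle x,y\rangle:=\frac1n\sum_i x_iy_i$ and the power $|x|^2:=\langle x,x\rangle$. A standard Gaussian vector has i.i.d. $\mathcal N(0,1)$ entries, and $\varphi_s$ is the density of $\mathcal N(0,s\mathbf I_n)$.

### B. Problem Formulation

The source $X$ has i.i.d. $\mathcal N(0,\sigma^2)$ entries. The side information is $Y=X+N$, where $N$ is an independent standard Gaussian vector. Let
$$v:=\frac{\sigma^2}{1+\sigma^2},\qquad 0<D<v,\qquad d:=v-D.$$
Here $v$ is both the conditional variance of the source and the squared correlation coefficient. Every centered Gaussian pair with squared correlation in $(0,1)$ takes this form after scaling.

**Definition 1.** An $(n,M)$-code is a pair of measurable maps $f:\mathbb R^n\to\{1,\dots,M\}$ and $\phi:\{1,\dots,M\}\times\mathbb R^n\to\mathbb R^n$. Its excess-distortion probability is
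$$\epsilon_n:=\Pr\big(|X-\phi(f(X),Y)|^2>D\big).$$

**Definition 2.** A pair $(R,E)$ is achievable if some sequence of codes satisfies $\limsup\frac1n\log M\le R$ and $\liminf-\frac1n\log\epsilon_n\ge E$. The infimum of such $R$ for a given $E$ is $R^*(E)$. The supremum of such $E$ for a given $R$ is the reliability function $E^*(R)$.

### C. Existing Results

The rate-distortion function is $R_{\rm WZ}=\frac12\log(v/D)$ [1], [2]. An encoder that knows $Y$ can compress $X-vY$. By [7], at rate $R>R_{\rm WZ}$ it achieves the exponent
$$\tfrac12\big[\exp(2(R-R_{\rm WZ}))-1-2(R-R_{\rm WZ})\big],\tag{1}$$
which is $(1+o(1))(R-R_{\rm WZ})^2$ as $R\downarrow R_{\rm WZ}$.

## III. Main Results

### A. Gaussian Types

As in [4], the type of a source sequence is its power $S$. The exponent of this type is
$$I(S):=\tfrac12\Big(\frac S{\sigma^2}-1-\log\frac S{\sigma^2}\Big).$$
Suppose that $X=U+Q$, where the codeword $U$ and the quantization error $Q$ are orthogonal with powers $S-q$ and $q$. We say that $Y$ has *conditional type* $\xi=(a,b,u)$ if $Y-aU-bQ$ is orthogonal to $U$ and $Q$ and has power $u$. The typical value is $\mathbf 1=(1,1,1)$. Define
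$$C(\xi):=\tfrac12\big[(a-1)^2(S-q)+(b-1)^2q+u-1-\log u\big],$$
$$m(\xi):=\frac{qu}{b^2q+u},\qquad P(\xi):=a^2(S-q)+b^2q+u,\qquad r(\xi):=\frac12\log\frac{Su}{m(\xi)P(\xi)}.$$
Thus $C$ is the exponent of the conditional type, $m$ is the distortion attainable from $(U,Y)$, and $P$ is the power of $Y$. The quantity $r$ is the binning rate needed to recover $U$.

For small $e\ge0$, let $q(e)$ be the value of $q$ near $q_*:=D/(1-D)$ at which
$$\max_{C(\xi)\le e}m(\xi)=D.\tag{2}$$
This value does not depend on $S$. With $q=q(e)$, put
$$\mathsf R(S,e):=\max_{C(\xi)\le e}r(\xi),\qquad R_{\rm G}(E):=\max_{S:\,I(S)\le E}\mathsf R\big(S,E-I(S)\big).\tag{3}$$

Let $\xi_0$ maximize $r$ and let $\xi_1$ maximize $m$ over $\{C\le e\}$. For $t\in[0,1]$, write $\xi_t=(a_t,b_t,u_t):=(1-t)\xi_0+t\xi_1$ and
$$k_t:=b_t/b_0,\qquad s_t:=a_t-k_ta_0,\qquad w_t:=u_t-k_t^2u_0.$$
Finally, let
$$V_d:=d-\tfrac12d^2,\qquad V_D:=D-\tfrac12D^2,$$
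$$\lambda_0:=\sqrt{2e/V_d},\qquad\lambda_1:=\sqrt{2e/V_D},\qquad\bar w:=\lambda_0d+\lambda_1(2-D).$$

**Lemma 1.** *The following hold for $(S,e)$ near $(\sigma^2,0)$, with asymptotics as $(S,e)\to(\sigma^2,0)$.*

*(i) The value $q(e)=q_*+O(\sqrt e)$ is well defined. The function $\mathsf R$ is continuous, and it is strictly increasing in $e$.*

*(ii) If $C(\xi)\le e$, then $r(\xi)\le\mathsf R(S,e)-(e-C(\xi))$ and $m(\xi)\le D-(e-C(\xi))$.*

*(iii) $\mathsf R(S,e)=\frac12\log\frac{S}{(1+S)D}+\sqrt{2e}\,(\sqrt{V_d}+\sqrt{V_D})+o(\sqrt e)$.*

*(iv) Uniformly in $t\in[0,1]$, we have $\xi_t=\mathbf 1+O(\sqrt e)$ and*
$$s_t=(1+o(1))\,t(1-D)(\lambda_0+\lambda_1),\qquad w_t=(1+o(1))\,t\bar w,$$
$$D-m(\xi_t)=(1+o(1))(1-t)D^2\bar w,\qquad C(\xi_t)\le e-(1-o(1))\,t(1-t)\frac{\lambda_1D\bar w}2 .$$

Appendix A contains the proof.

### B. The Reliability Function

Define
$$\kappa:=\sqrt{\frac{V_D}{V_d}},\qquad K:=\frac{D(1+\kappa)^2}{2-D+\kappa d}=\frac{D(\lambda_0+\lambda_1)^2}{\lambda_1\bar w}.\tag{4}$$

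**Theorem 2.** *Suppose that $K<1$. There is an $E_{\rm c}>0$, depending on $(\sigma^2,D)$, such that*
$$R^*(E)=R_{\rm G}(E),\qquad 0<E<E_{\rm c}.$$
*Hence $E^*$ is the inverse of $R_{\rm G}$ on the interval $(R_{\rm WZ},R_{\rm G}(E_{\rm c}))$.*

The hypothesis holds whenever $D\le v/2$, that is, whenever $R_{\rm WZ}$ is at least half a bit. In that case $d\ge D$ and $\kappa\le1$, so
$$D(1+\kappa)^2+D-\kappa d\le D(2+\kappa+\kappa^2)\le4D<2.$$
It also holds for any fixed ratio $D/v$ once $v$ is small, because $\kappa$ stays bounded while $D\to0$.

The next result needs no such hypothesis. Let
$$\mathrm V:=\frac{(1-v)^2}2+\big(\sqrt{V_d}+\sqrt{V_D}\big)^2=\frac12+dD+\sqrt{dD(2-d)(2-D)}.\tag{5}$$

**Theorem 3.** *For every $D\in(0,v)$, we have $R^*(E)=R_{\rm WZ}+\sqrt{2\mathrm VE}+o(\sqrt E)$ as $E\downarrow0$. Equivalently,*
$$\lim_{R\downarrow R_{\rm WZ}}\frac{E^*(R)}{(R-R_{\rm WZ})^2}=\frac1{2\mathrm V}.$$

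We make three comments on these results.

First, $\mathrm V>1/2$. Comparison with (1) shows a strict exponent loss at all rates close enough to $R_{\rm WZ}$, for every correlation and every distortion level. For example, $v=0.8$ and $D=0.4$ give $K=0.8$ and $\mathrm V=1.3$. The exponent near $R_{\rm WZ}$ is then smaller than (1) by the factor $2.6$. The factor $2\mathrm V$ tends to $3$ when $D=v/2$ and $v\to1$. It tends to $1$ as $D\to0$, in agreement with [8].

Second, the standard deviations $\sqrt{V_d}$ and $\sqrt{V_D}$ add in (5). The encoder must keep one margin against a binning error, caused by $\xi_0$, and another against excess distortion after correct decoding, caused by $\xi_1$. The converse shows that no code can share one margin between these events.

Third, we use a small-$E$ analysis only to show that an iteration contracts. The identity in Theorem 2 has no remainder term.

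## IV. Achievability Coding Theorem

We show that $R^*(E)\le R_{\rm G}(E)$ for every $D\in(0,v)$ and all small $E$. In this section, asymptotic notation refers to $n\to\infty$.

Fix $\eta>0$. Divide the interval $\{S:I(S)\le E\}$ into $O(n)$ cells of length at most $1/n$. The encoder sends the cell containing $|X|^2$, and it declares an error if there is none. That error has probability at most $2\exp(-nE)$.

Consider a cell with representative $S$, and let $e=E-I(S)$ and $q=q(e)$. Draw $\lceil(S/q)^{n/2}\exp(n\eta)\rceil$ independent uniform directions. Assign each one independently and uniformly to one of $\lceil\exp(n(R_{\rm G}(E)+\eta))\rceil$ bins.

The encoder selects the first direction whose angle with $X$ is acute and has squared sine in $[q/S-1/n,\,q/S]$, and it sends the bin of that direction. One direction qualifies with probability $(q/S)^{n/2}\exp(-o(n))$. The selection therefore fails with doubly exponentially small probability. Let $U$ be the projection of $X$ on the selected direction, and let $Q=X-U$. Their powers are within $O(1/n)$ of $S-q$ and $q$.

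The decoder takes the direction in the bin that has the smallest angle with $Y$, and scales it to power $S-q$. It then adds the component of $Y$ orthogonal to that direction, scaled to power $q-D$.

Let $\xi=(a,b,u)$ be the conditional type of $Y$. Given $(U,Q)$, the variables $(a-1)|U|$ and $(b-1)|Q|$ are $\mathcal N(0,1/n)$, the variable $nu$ is $\chi^2_{n-2}$, and the three are independent. Cramér's theorem [18] gives
$$\Pr(C(\xi)>c\mid U,Q)\le\exp(-nc+o(n)),\qquad\text{uniformly in }c\in[0,E].\tag{6}$$

Suppose that $C(\xi)\le e-\eta$. Then $a,b>0$. If the direction is decoded correctly, the distortion is
$$2q-D-2\sqrt{(q-D)(q-m(\xi))}+o(1).$$
This is below $D$ for large $n$, because $m(\xi)\le D-\eta$ by Lemma 1(ii).

The squared sine of the angle between $U$ and $Y$ is $(b^2q+u)/P(\xi)+o(1)$. A cap of acute half-angle $\alpha$ has uniform measure at most $(\sin\alpha)^{n-1}$. Given the encoder's selection, each other direction has density at most $2$ with respect to the uniform law. By the union bound and Lemma 1(ii), a wrong direction is decoded with probability at most
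$$\exp\big(n(r(\xi)-R_{\rm G}(E))+o(n)\big)\le\exp\big(-n(e-C(\xi))+o(n)\big).$$

Averaging with (6), the error probability given the cell is at most $\exp(-n(e-\eta)+o(n))$. The cell has probability at most $\exp(-nI(S)+o(n))$. Summing over the cells shows that $(R_{\rm G}(E)+\eta,\,E-\eta)$ is achieved by some deterministic codes. The claim follows from the continuity of $R_{\rm G}$.

## V. Converse Coding Theorem

### A. Preliminaries

Fix codes that achieve $(R,E)$, and fix $S$ and $e>0$ with
$$I(S)+e<E.\tag{7}$$
Let $q=q(e)$. Write $(a,b,u):=\xi_0$, and write $m,P,r$ for the values of these functions at $\xi_0$. Thus $r=\mathsf R(S,e)$ and $m=D-O(\sqrt e)$. We want to bound $r-R$ from above, so **we assume throughout that $R<r$.**

The following conventions apply here and in Appendices B–F.

- A relation between random scalars holds up to a term that tends to zero in probability as $n\to\infty$. For example, $\langle G,A\rangle=0$ if $G$ is standard Gaussian and $A$ is independent of $G$ with $|A|$ bounded in probability. Each construction is repeated a finite number of times that does not depend on $n$.
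- The symbols $O(\cdot)$ and $o(\cdot)$ refer to $(S,e)\to(\sigma^2,0)$, and not to $n$. The implied bounds depend only on $\sigma^2$, $D$ and a fixed parameter $\gamma\in(0,1]$. We take $E$ small enough in terms of these three quantities.

From now on, $X$ has i.i.d. $\mathcal N(0,S)$ entries. A *reference* is a vector $U$, computed from $X$ and independent randomness, that satisfies exactly
$$|U|^2=\langle U,X\rangle=(1-q/S)|X|^2 .$$
Then $Q:=X-U$ is orthogonal to $U$ and has power $q$. The perturbed side information for this reference is
$$Y:=T+\sqrt u\,G,\qquad T:=aU+bQ,$$
where $G$ is a fresh standard Gaussian vector.

Put $h:=bm/u$ and $g:=1-ah=1-D+O(\sqrt e)$. A decoder that knew $U$ could output $X^*:=hY+gU$, with error
$$F:=X-X^*=m\Big(\frac Qq-\frac{bG}{\sqrt u}\Big),\qquad|F|^2=m.$$

An *estimator* is a vector $\hat X$ computed from $f(X)$, $Y$ and fresh randomness, with $|\hat X|$ bounded in probability. Its *deviation* is $\Delta:=\hat X-X^*$. It provides the following estimate of the reference:
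$$\hat U:=(\hat X-hY)/g=U+\Delta/g.$$
Define $\chi(A):=|A|^2-2\langle F,A\rangle$. We call $\chi(\Delta)=|X-\hat X|^2-m$ the *excess* of the estimator.

We also use a second observation. Let $Z$ be a fresh standard Gaussian vector, let $W$ be a vector determined by the other variables, and set
$$Y':=T+\sqrt{u/\gamma}\,Z+(a-b)W.\tag{8}$$
We take $W=0$ except in Appendix F. Let
$$F_\gamma:=F-mb\sqrt{\gamma/u}\,Z,\qquad\chi_\gamma(A):=|A|^2-2\langle F_\gamma,A\rangle .$$
The deviation of an estimator is independent of $Z$, so $\chi_\gamma(\Delta)=\chi(\Delta)$. We also have the identity
$$\chi_\gamma\big(\tfrac12(A+B)\big)=\tfrac12\chi_\gamma(A)+\tfrac12\chi_\gamma(B)-\tfrac14|A-B|^2.\tag{9}$$

Define the independent standard Gaussian vectors
$$G_1:=\frac{G+\sqrt\gamma Z}{\sqrt{1+\gamma}},\qquad G_2:=\frac{\sqrt\gamma G-Z}{\sqrt{1+\gamma}}.$$
When $W=0$,
$$\bar Y:=\frac{Y+\gamma Y'}{1+\gamma}=T+\sqrt{\frac u{1+\gamma}}\,G_1,\qquad Y=\bar Y+\sqrt{\frac{u\gamma}{1+\gamma}}\,G_2 .$$
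Rerunning an estimator with independent copies of $G_2$ and of its own randomness produces *replicas* $\Delta^1,\Delta^2,\dots$ of its deviation. Given $(X,U,G_1)$, the vectors $\Delta,\Delta^1,\Delta^2,\dots$ are i.i.d. Each $U+\Delta^j/g$ can be computed from $(f(X),Y,Y')$ and fresh randomness.

### B. Supporting Lemmas

The first lemma expresses the rate constraint.

**Lemma 4.** *(i) Every estimator satisfies $\chi(\Delta)\ge2m(r-R)$.*

*(ii) Suppose that $|W|^2$, $|\langle W,Q\rangle|$ and $|\langle W,G\rangle|$ are at most $\delta$. Let $|\check\Delta|$ be bounded in probability. Suppose that $U+\check\Delta/g$ is computed from $(f(X),Y,Y')$, fresh randomness and an arbitrary random index with subexponentially many values. Then every estimator satisfies*
$$\gamma\chi(\Delta)+\chi_\gamma(\check\Delta)\ge m(r-R)-O(\sqrt e)\big(\delta+|\Delta|^2+|\check\Delta|^2\big).\tag{10}$$

Let $c_0:=(a(S-q)+bq)/P$ and $\ell^2:=S-c_0^2P-m=d+o(1)$. We call an estimator *normalized* if $\hat X=c_0Y+\ell\nu$ with $|\nu|=1$ and $\nu\perp Y$.

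**Lemma 5.** *An estimator with excess at most $\theta<\ell^2$ yields a normalized estimator with excess at most $\theta+\theta^2/\ell^2$. For a normalized estimator,*
$$|\hat U|^2=S-q,\qquad\langle\hat U,X\rangle=S-q-\frac{\chi(\Delta)}{2g},$$
*and the inner products of $\Delta$ with $U$, $Q$ and $G$ are $O(|\Delta|^2+\chi(\Delta))$.*

The next lemma is the only place where the exponent of the code is used. It converts $Y$ into side information of conditional type close to $\xi_t$, using an estimate $U+A/g$ of the reference, and then applies $\phi$.

**Lemma 6.** *(i) The vector $\phi(f(X),Y)$ is an estimator with excess at most $D-m=O(\sqrt e)$.*

*(ii) Let $A$ and $A_0$ be random vectors, where $A_0$ is determined by $X$, $G_1$ and randomness independent of $(X,G_1,G_2)$, and $A$ may also depend on $G_2$. Let $\delta=O(1)$ and $\delta_1\le4\delta$ be numbers such that*
$$|A|^2,\ |A_0|^2,\ |\langle A,U\rangle|,\ |\langle A,Q\rangle|,\ |\langle A,G\rangle|\le\delta,\qquad|A-A_0|^2\le\delta_1 .$$
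*From $f(X)$, $Y$, $U+A/g$ and fresh randomness, one can compute a vector $U+\Delta^+/g$ with $|\Delta^+|=O(1)$, $\chi(\Delta^+)\le O(\sqrt e)$ and*
$$\chi(\Delta^+)\le(K+o(1))\,\delta_1+O(\sqrt e)\big(\delta+|\Delta^+|^2\big).\tag{11}$$
*If $\delta_1=0$, then (11) also holds with $\chi_\gamma$ in place of $\chi$.*

Call a reference *$\beta$-stable* if every estimator for it satisfies
$$|\Delta|^2\le5\chi(\Delta)+\beta .$$
Every reference is $4$-stable, because $|\Delta|^2\le2|X-\hat X|^2+2|F|^2=2\chi(\Delta)+4m$ and $\chi(\Delta)\ge0$. The last two lemmas improve the estimator and the reference in turn.

**Lemma 7.** *Suppose that $K<1$. A $\beta$-stable reference with $0<\beta\le4$ has a normalized estimator with excess $O(\sqrt e)\beta$.*

**Lemma 8.** *Suppose that a $\beta$-stable reference with $0<\beta\le4$ has a normalized estimator with excess $O(\sqrt e)\beta$. Then there is an $O(\sqrt e)\beta$-stable reference.*

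Lemmas 4–8 are proved in Appendices B–F.

### C. Proof of Theorem 2

Choose $E_{\rm c}$ so small that the factor $O(\sqrt e)$ obtained by applying Lemma 7 and then Lemma 8 is at most $1/2$. Start from any reference. After $j$ rounds we have a $(4\cdot2^{-j})$-stable reference. Lemma 7 gives an estimator for it with excess $O(\sqrt e)2^{-j}$. For a large fixed $j$, this contradicts Lemma 4(i), since $r-R>0$.

Hence $R\ge\mathsf R(S,e)$ whenever $e>0$ and (7) holds. By continuity, $R\ge R_{\rm G}(E)$. Section IV gives the reverse bound on $R^*(E)$. The function $R_{\rm G}$ is continuous and strictly increasing by Lemma 1(i), which gives the statement about $E^*$. ∎

### D. Proof of Theorem 3

We have $\frac12\log\frac S{(1+S)D}=R_{\rm WZ}\pm(1-v)\sqrt{I(S)}+O(I(S))$, with the sign of $S-\sigma^2$. Lemma 1(iii) and the Cauchy–Schwarz inequality, with its equality case, give
$$R_{\rm G}(E)=R_{\rm WZ}+\sqrt{2\mathrm VE}+o(\sqrt E).$$
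By Section IV, it suffices to show that (7) implies $r-R\le o(\sqrt e)$.

By Lemmas 6(i) and 5, every reference has a normalized estimator with excess at most $C_1\sqrt e$, where $C_1$ does not depend on $\gamma$. Lemma 8 with $\beta=4$ then gives an $O(\sqrt e)$-stable reference. Take such an estimator for this reference. Its deviation satisfies $|\Delta|^2=O(\sqrt e)$.

Let $\Delta^1$ be a replica. It is independent of $G_2$, and it has the same joint law with $(U,Q,G_1)$ as $\Delta$. By Lemma 5 and $\langle\Delta,Z\rangle=0$, its inner products with $U$, $Q$ and $G$ are $O(\sqrt e)$. Apply Lemma 6(ii) with $A=A_0=\Delta^1$, $\delta=O(\sqrt e)$ and $\delta_1=0$. This gives
$$\chi_\gamma(\Delta^+)\le O(e)+O(\sqrt e)|\Delta^+|^2,$$
where $U+\Delta^+/g$ is computed from $(f(X),Y,Y')$ and fresh randomness.

Apply (10) with $\check\Delta=(\Delta+\Delta^+)/2$. By (9), $|\Delta-\Delta^+|^2=O(\sqrt e)$. Hence $|\Delta^+|^2=O(\sqrt e)$ and $\chi_\gamma(\Delta^+)\le O(e)$. Applying (10) again, now with $\check\Delta=\Delta^+$, gives
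$$m(r-R)\le\gamma C_1\sqrt e+O(e).$$
Since $\gamma>0$ is arbitrary, $r-R\le o(\sqrt e)$. ∎

## VI. Conclusion

When $K<1$, quantization and binning of each Gaussian type class attains the reliability function on an interval of rates above $R_{\rm WZ}$. For every distortion level, it attains the leading term of that function, and this term shows a strict exponent loss.

Two questions remain. We have not computed the largest admissible $E_{\rm c}$, and we make no claim at high rates. When $K\ge1$, we determine only the leading term, and we do not know whether (3) remains exact.

## Appendix

### A. Proof of Lemma 1

In the coordinates $((a-1)\sqrt{S-q},\,(b-1)\sqrt q,\,u)$, the set $\{C\le e\}$ does not depend on $(S,q)$ and has diameter $O(\sqrt e)$. At $\xi=\mathbf 1$,
$$m=\frac q{1+q},\qquad r=\frac12\log\frac S{(1+S)m}.\tag{12}$$
In these coordinates, $\partial m/\partial q>0$ and $\partial r/\partial q<0$ near the base point $(\xi,S,q)=(\mathbf 1,\sigma^2,q_*)$. In the original coordinates, at the base point,
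$$\nabla m=(0,-2D^2,D^2),\qquad\nabla r=\big(-(\sigma^2-q_*)(1-v),\ q_*d,\ d/2\big).$$
The left side of (2) is therefore continuous and strictly increasing in both $q$ and $e$, and it equals $q/(1+q)+O(\sqrt e)$. Thus $q(e)=q_*+O(\sqrt e)$ is continuous and strictly decreasing, and (i) follows.

For (ii), increase $u$ until $C=e$. Along the way, $\partial m/\partial u$ and $\partial r/\partial u$ are bounded below by a positive constant, while $|\partial C/\partial u|=O(\sqrt e)$. Both $m$ and $r$ therefore increase by at least $e-C(\xi)$.

The Hessian of $C$ at the base point is $\mathbf H=\operatorname{diag}(\sigma^2-q_*,\,q_*,\,1/2)$. We have
$$\mathbf H^{-1}\nabla r=(v-1,d,d),\qquad\mathbf H^{-1}\nabla m=2D\,(0,D-1,D).$$
In the inner product defined by $\mathbf H$, the vectors $(v-1,d,d)$ and $(0,D-1,D)$ have squared norms $V_d$ and $V_D$, and their inner product is $-dD/2$. After centering and scaling by $1/\sqrt e$, the set $\{C\le e\}$ converges to an ellipsoid. Hence
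$$\xi_0=\mathbf 1+\lambda_0(v-1,d,d)+o(\sqrt e),\qquad\xi_1=\mathbf 1+\lambda_1(0,D-1,D)+o(\sqrt e).\tag{13}$$
It follows that $m(\mathbf 1)=D-2D\lambda_1V_D+o(\sqrt e)$ and $r(\xi_0)=r(\mathbf 1)+\lambda_0V_d+o(\sqrt e)$. Together with (12), this proves (iii).

For (iv), substitute (13) into the identities
$$s_t=t\Big[a_1-a_0-\frac{a_0}{b_0}(b_1-b_0)\Big],\qquad w_t=t\Big[u_1-u_0-\frac{u_0}{b_0^2}(b_0+b_t)(b_1-b_0)\Big].$$
Also, $\frac{\mathrm d}{\mathrm dt}m(\xi_t)=(1+o(1))D^2\bar w$ and $m(\xi_1)=D$. Finally, $C(\xi_0),C(\xi_1)\le e$ and
$$\frac{\mathrm d^2}{\mathrm dt^2}C(\xi_t)=(1+o(1))\big(2\lambda_1^2V_D+\lambda_0\lambda_1dD\big)=(1+o(1))\lambda_1D\bar w .$$
This gives the bound on $C(\xi_t)$. ∎

### B. Proof of Lemma 4

Condition on all auxiliary randomness. If $p$ is the true density and $p_1,\dots,p_L$ are any probability densities, then $\mathbb E[\sum_ip_i/p]\le L$. By Markov's inequality, $\frac1n\log\max_i(p_i/p)\le\frac1n\log L$.

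For (i), the true density of $(X,Y)$ is $\varphi_S(X)\varphi_u(Y-T)$. For each message, use the density $\varphi_P(Y)\varphi_m(X-\hat X)$. The normalized log-ratio at the transmitted message is $r-\chi(\Delta)/(2m)$, and it is at most $R$.

For (ii), define
$$\frac1{m_\gamma}:=\frac1m+\frac{\gamma b^2}u,\qquad p_\gamma:=b^2m+\frac u\gamma,\qquad h_\gamma:=\frac{bm_\gamma}u,\qquad g_\gamma:=1-(1+\gamma)ah_\gamma,$$
$$\hat T:=b\hat X+(a-b)\hat U,\qquad\check X:=h_\gamma(Y+\gamma Y')+g_\gamma(U+\check\Delta/g).$$
For each message and each value of the index, use the density $\varphi_P(Y)\varphi_{p_\gamma}(Y'-\hat T)\varphi_{m_\gamma}(X-\check X)$. The true density of $(X,Y,Y')$ is $\varphi_S(X)\varphi_u(\sqrt uG)\varphi_{u/\gamma}(\sqrt{u/\gamma}Z)$. Since $p_\gamma m_\gamma=mu/\gamma$, we obtain
$$\frac{|Y'-\hat T|^2-p_\gamma}{p_\gamma}+\frac{|X-\check X|^2-m_\gamma}{m_\gamma}\ge2(r-R).\tag{14}$$

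Substitution gives
$$Y'-\hat T=b(F-c_1\Delta-c_2W)+\sqrt{u/\gamma}\,Z,\qquad X-\check X=\frac{m_\gamma}m\big(F_\gamma-c_3\check\Delta-c_4W\big),$$
where
$$c_1=1+\frac{a-b}{bg},\qquad c_2=\frac{b-a}b,\qquad c_3=\frac{g_\gamma m}{gm_\gamma},\qquad c_4=\gamma h(a-b).$$
If $a=b$, then $g=m/q$ and $g_\gamma=m_\gamma/q$. Hence $c_1,c_3=1+O(\sqrt e)$ and $c_2,c_4=O(\sqrt e)$.

Multiply (14) by $m^2/m_\gamma=|F_\gamma|^2$, which is at least $m$. This yields
$$\frac{\gamma b^2m}u\,\chi(c_1\Delta+c_2W)+\chi_\gamma(c_3\check\Delta+c_4W)\ge2m(r-R).$$
The hypotheses on $W$ and the relation $\langle W,Z\rangle=0$ give
$$\chi(c_1\Delta+c_2W)=c_1\chi(\Delta)+O(\sqrt e)(\delta+|\Delta|^2),$$
$$\chi_\gamma(c_3\check\Delta+c_4W)=c_3\chi_\gamma(\check\Delta)+O(\sqrt e)(\delta+|\check\Delta|^2).$$
Divide by $c_3$. The coefficient of $\chi(\Delta)$ becomes $\gamma(D+O(\sqrt e))\le\gamma$, and $\chi(\Delta)\ge0$ by (i). This proves (10). ∎

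### C. Proof of Lemma 5

The vector $X-c_0Y$ is orthogonal to $Y$ and has power $m+\ell^2$. Write the component of $\hat X$ orthogonal to $Y$ as $\ell'\nu$, with $\ell'\ge0$ and $|\nu|=1$, and let $c:=\langle X,\nu\rangle$. Then
$$\theta\ge\chi(\Delta)\ge\ell^2+\ell'^2-2\ell'c\ge\ell^2-\max\{c,0\}^2 .$$
The excess of $c_0Y+\ell\nu$ is therefore
$$2\ell(\ell-c)\le2\ell\big(\ell-\sqrt{\ell^2-\theta}\big)\le\theta+\theta^2/\ell^2 .$$

A normalized estimator has the same power as $X^*$ and the same inner product with $Y$. Hence $|\hat U|^2=|U|^2$ and
$$\langle\Delta,Y\rangle=0,\qquad\langle\Delta,X^*\rangle=-\tfrac12|\Delta|^2,\qquad\langle\Delta,F\rangle=\tfrac12\big(|\Delta|^2-\chi(\Delta)\big).$$
Adding the last two relations gives $\langle\Delta,X\rangle=-\chi(\Delta)/2$. Finally, $U$, $Q$ and $G$ are linear combinations of $Y$, $X^*$ and $F$ with bounded coefficients. ∎

### D. Proof of Lemma 6

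We need the following change of measure.

**Lemma 9.** *Let $\mathbf N=(N_1,\dots,N_j)$ consist of independent standard Gaussian vectors, independent of $\Omega$. Let $\tilde N_i=N_i+B_i$, where $B_i$ is a function of $(\Omega,N_1,\dots,N_{i-1})$. Suppose that $\frac12\sum_i|B_i|^2\le\psi$ for a number $\psi$.*

*(i) If $\Pr((\Omega,\mathbf N)\in\mathcal B_n)\le\exp(-n(\psi+c))$ for some $c>0$ and all large $n$, then $\Pr((\Omega,\tilde{\mathbf N})\in\mathcal B_n)\to0$.*

*(ii) Let $J$ and $L$ be functions such that $J(\Omega,\mathbf N)$ is standard Gaussian and independent of $L(\Omega,\mathbf N)$. Evaluated at $(\Omega,\tilde{\mathbf N})$, they satisfy $|\langle J,L\rangle|\le\sqrt{2\psi}\,|L|$, provided that $|L|$ is bounded in probability there.*

*Proof.* Given $\Omega$, the map $\mathbf N\mapsto\tilde{\mathbf N}$ is a triangular bijection that preserves volume. The normalized log-density of $\tilde{\mathbf N}$ with respect to the standard Gaussian law, at the realized point, is
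$$\tfrac12\sum_i\big(|\tilde N_i|^2-|N_i|^2\big)=\tfrac12\sum_i|B_i|^2\le\psi .$$
This proves (i). For (ii), apply (i) to the event $\langle J,L\rangle^2>2(\psi+2c)|L|^2$. Its unshifted probability is at most $2\exp(-n(\psi+2c))$, and $c>0$ is arbitrary. ∎

*Step 1: Simulated side information.* Fix $t\in[0,1]$, to be chosen in Step 2. Write $k,s,w$ for $k_t,s_t,w_t$, and write $m_t,h_t,g_t$ for the analogues of $m,h,g$ at $\xi_t$. With a fresh standard Gaussian vector $G_3$, define $Y_t$ and $H$ by
$$Y_t:=kY+s(U+A/g)+\sqrt w\,G_3=a_tU+b_tQ+\sqrt{u_t}\,H .$$
For $t>0$, introduce the shifted vectors
$$\tilde G_2:=G_2+\frac{s\sqrt{1+\gamma}}{gk\sqrt{u\gamma}}A_0,\qquad\tilde G_3:=G_3+\frac s{g\sqrt w}(A-A_0).$$
For $t=0$ there are no shifts, and $Y_0=Y$. Let $\tilde G$ and $\tilde Z$ be formed from $(G_1,\tilde G_2)$ as $G$ and $Z$ are formed from $(G_1,G_2)$. Then
$$\tilde G=G+\frac{s}{gk\sqrt u}A_0,\qquad H=\frac{k\sqrt u\,\tilde G+\sqrt w\,\tilde G_3}{\sqrt{u_t}} .$$
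Put $H^\perp:=(\sqrt w\,\tilde G-k\sqrt u\,\tilde G_3)/\sqrt{u_t}$. Without the shifts, $H$, $H^\perp$ and $\tilde Z$ would be independent standard Gaussian vectors, independent of $(X,U)$. By Lemma 1(iv), Lemma 9 applies to $(G_2,G_3)$ with
$$\psi=t\Big[(1+o(1))\frac{(\lambda_0+\lambda_1)^2}{2\bar w}\,\delta_1+O(e\delta)\Big].\tag{15}$$

*Step 2: The decoder succeeds.* Given the randomness that defines $U$, compare the unshifted law of $(X,Y_t)$ with the source law of Section II. The normalized log-likelihood ratio is
$$\Lambda:=\frac{|X|^2}2\Big(\frac1{\sigma^2}-\frac1S\Big)-\frac12\log\frac{Su_t}{\sigma^2}+\frac12|Y_t-X|^2-\frac12|H|^2 .$$
For any number $z$, the event that $\phi$ fails and $\Lambda\le z$ has unshifted probability at most $\exp(nz)\epsilon_n$.

With the shifts present, the hypotheses on $A$ give
$$\langle H,U\rangle,\quad\langle H,Q\rangle,\quad|H|^2-1\ =\ O(t\sqrt e\,\delta).\tag{16}$$
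These quantities enter $\Lambda$ with coefficients $O(\sqrt e)$. Hence $\Lambda=I(S)+C(\xi_t)+O(te\delta)$. By (7) and Lemma 9(i),
$$|X-\phi(f(X),Y_t)|^2\le D\tag{17}$$
with probability tending to one, provided that $C(\xi_t)+\psi+O(te\delta)\le e$.

This condition holds at $t=0$, which proves part (i). For $t>0$, Lemma 1(iv) and (15) show that it holds if
$$(1-t)\frac{\lambda_1D\bar w}2\ge(1+o(1))\frac{(\lambda_0+\lambda_1)^2}{2\bar w}\,\delta_1+O(e\delta),$$
where the right side is a nonnegative number that does not depend on $t$. Choose $t$ to give equality. If that value is not positive, choose $t=0$. In either case, Lemma 1(iv) and (4) give
$$0\le D-m_t\le(K+o(1))\delta_1+O(\sqrt e)\delta,\qquad D-m_t=O(\sqrt e).\tag{18}$$

*Step 3: The new estimate.* Let
$$L:=\phi(f(X),Y_t)-h_tY_t-g_tU,\qquad F^{(t)}:=m_t\Big(\frac Qq-\frac{b_tH}{\sqrt{u_t}}\Big),\qquad\Delta^+:=\frac g{g_t}L .$$
The vector $U+\Delta^+/g=(\phi(f(X),Y_t)-h_tY_t)/g_t$ is computable as required. The decoder's error is $F^{(t)}-L$, and (16) gives $|F^{(t)}|^2=m_t+O(\sqrt e)\delta$. By (17), $|L|=O(1)$ and
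$$|L|^2-2\langle F^{(t)},L\rangle\le D-m_t+O(\sqrt e)\delta.\tag{19}$$

Since $\sqrt{u_t}\,\tilde G=k\sqrt u\,H+\sqrt w\,H^\perp$, we have
$$\frac Fm-\frac{F^{(t)}}{m_t}=-b\sqrt{\frac w{uu_t}}\,H^\perp+\frac{bs}{gku}A_0.\tag{20}$$
The vector $L$ is a function of $(X,U,H)$. Lemma 9(ii) therefore gives $|\langle H^\perp,L\rangle|\le\sqrt{2\psi}\,|L|$. Also, $w\psi=O(e\delta)$. Thus the inner product of (20) with $L$ is $O(\sqrt e)(\delta+|L|^2)$, and
$$\chi(\Delta^+)=\frac{gm}{g_tm_t}\big(|L|^2-2\langle F^{(t)},L\rangle\big)+O(\sqrt e)(\delta+|L|^2).$$
The prefactor is $1+O(\sqrt e)$. Hence (18) and (19) give both bounds on $\chi(\Delta^+)$.

If $\delta_1=0$, then $\psi=O(e\delta)$. Lemma 9(ii) gives $|\langle\tilde Z,L\rangle|=O(\sqrt{e\delta})|L|$, and $|Z-\tilde Z|=O(\sqrt{e\delta})$. It follows that $\chi_\gamma(\Delta^+)-\chi(\Delta^+)=O(\sqrt e)(\delta+|L|^2)$. ∎

### E. Proof of Lemma 7

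Fix $\gamma$ and $K'$ with $K(1+\gamma)<K'<1$. Suppose that a normalized estimator has excess at most $\theta\le1$. By stability, $|\Delta|^2\le5\theta+\beta$. We construct a normalized estimator with excess at most
$$K'\theta+O(\sqrt e)\beta.\tag{21}$$

We first find a vector close to $\Delta$ that does not depend on $G_2$. Let $\mu_j$ be the squared distance from $F_\gamma$ to the convex hull of $\Delta^1,\dots,\Delta^j$. The sequence $\mu_j$ is nonnegative and nonincreasing. Because the estimator is normalized, $\mathbb E\mu_1$ is bounded in $n$. We can therefore choose $j=j_n\le\sqrt n$ with $\mathbb E[\mu_j-\mu_{j+1}]\to0$.

Let $A_0$ be the point of this hull nearest to $F_\gamma$. Since $F_\gamma$ is a function of $(Q,G_1)$, the vector $A_0$ does not depend on $G_2$. Let $A_1$ be the nearest point after $\Delta$ is added to the hull. The projection inequality for convex sets gives
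$$|A_0-A_1|^2\le\chi_\gamma(A_0)-\chi_\gamma(A_1),\qquad|\Delta-A_1|^2\le\chi_\gamma(\Delta)-\chi_\gamma(A_1).$$
By exchangeability, the right side of the first inequality has the law of $\mu_j-\mu_{j+1}$, so it vanishes in probability. Therefore
$$|\Delta-A_0|^2\le\chi(\Delta)-\chi_\gamma(A_0).\tag{22}$$

Round the convex weights of $A_0$ to multiples of $1/n$ that sum to one. This changes $A_0$ by a vector whose norm vanishes in probability. The rounded weights take at most $(n+1)^{\sqrt n}$ values, so Lemma 4(ii) applies with $\check\Delta=A_0$ and $W=0$. Combining it with (22) gives
$$|\Delta-A_0|^2\le(1+\gamma)\theta+O(\sqrt e)\big(|\Delta|^2+|A_0|^2\big).$$
Since $|A_0|^2\le2|\Delta|^2+2|\Delta-A_0|^2$, it follows that
$$|\Delta-A_0|^2\le\delta_1:=(1+\gamma)\theta+O(\sqrt e)(\theta+\beta).$$

By Lemma 5, we may apply Lemma 6(ii) with $A=\Delta$ and $\delta=O(\theta+\beta)$. Its construction uses only $f(X)$, $Y$, $\hat U$ and fresh randomness; the vector $A_0$ appears only in the analysis. Thus $X^*+\Delta^+$ is an estimator, and stability gives $|\Delta^+|^2\le5\chi(\Delta^+)+\beta$. Substituting into (11),
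$$\chi(\Delta^+)\le\big(K(1+\gamma)+o(1)\big)\theta+O(\sqrt e)\beta .$$
We also have $\chi(\Delta^+)\le O(\sqrt e)$. Normalizing by Lemma 5 therefore costs a factor $1+O(\sqrt e)$, which proves (21).

Start with the estimator from Lemmas 6(i) and 5, and iterate (21). The bound stays below $1$ for small $e$. After finitely many steps it is $O(\sqrt e)\beta$, with an implied constant that does not depend on $\beta$. ∎

### F. Proof of Lemma 8

Let $\Delta$ and $\hat U$ belong to the given estimator. Then $\chi(\Delta)=O(\sqrt e)\beta$ and $|\Delta|^2=O(\beta)$. Let $\nu$ be the unit vector along the component of $\hat U$ orthogonal to $X$, and define the new reference
$$U':=\Big(1-\frac qS\Big)X+\sqrt{\frac qS\Big(1-\frac qS\Big)}\;|X|\,\nu .$$
By Lemma 5, $|U'-\hat U|=O(\sqrt e)\beta$. The same lemma shows that $W:=U'-U$ satisfies the hypothesis of Lemma 4(ii) with $\delta=O(\beta)$.

Take $\gamma=1$. Then (8) reads $Y'=aU'+b(X-U')+\sqrt u\,Z$, which is the perturbed side information for $U'$. Let $\hat X'$ be any estimator for $U'$, with deviation $\Delta'$ and excess $\chi'\ge0$. Put
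$$\Delta'':=\hat X'-hY'-gU=\Delta'+gW .$$
The vector $U+\Delta''/g$ is computed from $(f(X),Y')$ and fresh randomness, and
$$X-\hat X'=F'-h(a-b)W-\Delta'',\qquad F':=m\Big(\frac Qq-\frac{bZ}{\sqrt u}\Big).$$
Consequently,
$$\chi'=|\Delta''|^2-2\langle F',\Delta''\rangle+O(\sqrt e)(\beta+|\Delta''|^2).$$

The vector $\Delta''$ is a function of $X$, $U$, fresh randomness and $Z+(a-b)W/\sqrt u$. Without this shift of $Z$, it would be independent of $G$. Lemma 9(ii) with $\psi=O(e\beta)$ gives $|\langle G,\Delta''\rangle|=O(\sqrt{e\beta})|\Delta''|$. Since $F_1=F'-mbG/\sqrt u$, we conclude that
$$\chi_1(\Delta'')=\chi'+O(\sqrt e)(\beta+|\Delta''|^2).$$

Apply (10) with $\check\Delta=(\Delta+\Delta'')/2$, and use (9). This yields
$$|\Delta-\Delta''|^2\le2\chi'+O(\sqrt e)(\beta+|\Delta''|^2).$$
Finally, $\Delta'=(\Delta''-\Delta)-g(U'-\hat U)$ and $|\Delta''|^2\le2|\Delta'|^2+O(\beta)$. Hence
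$$|\Delta'|^2\le4\chi'+O(\sqrt e)(\beta+|\Delta'|^2).$$
For small $e$, this gives $|\Delta'|^2\le5\chi'+O(\sqrt e)\beta$, so $U'$ is $O(\sqrt e)\beta$-stable. ∎
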